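# A Bogomolov inequality and unique factorization in noncommutative regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every noetherian PI Artin–Schelter regular algebra of dimension four is a unique factorization ring. The main tool is a sharp Bogomolov inequality for graded modules over these algebras. In arbitrary dimension, we prove unique factorization for every PI regular member of an irreducible flat family containing a polynomial or skew polynomial ring. Without the PI hypothesis, we prove it for three-dimensional regular algebras generated in degree one, and show that it can fail in every higher dimension. We also prove that reflexive ideals in Iwasawa algebras of uniform groups are principal, answering a question of Ardakov and Brown.

## 1. Introduction

An element $a$ of a ring $A$ is *normal* if $aA=Aa$. An ideal is *principal* if it is generated by a normal element. A prime noetherian ring is a *unique factorization ring* (UFR) if every nonzero prime ideal contains a nonzero principal prime ideal [CJ].

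A connected graded algebra $A$ over a field $k$ is *Artin–Schelter (AS) regular of dimension $d$* if it has global dimension $d$, and $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. The basic question is whether the Auslander–Buchsbaum theorem, that regular local rings are factorial, extends to such rings.

### Previous results

Braun and Hajarnavis [BH] raised this question for AS-regular algebras satisfying a polynomial identity (PI), and checked two three-dimensional examples. The best general result we know is due to Liu and Wu [LW]: noetherian PI AS-regular algebras of dimension at most three are UFRs. They also treat dimension two without the PI hypothesis.

Other results concern particular families, such as skew polynomial rings [LW], graded down-up algebras [Jo] and certain iterated Ore extensions [LLR]. Liu and Wu ask:

1. Are noetherian PI AS-regular algebras always UFRs?
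2. Are noetherian AS-regular algebras of dimension three always UFRs?

They also mention the expectation that all noetherian AS-regular algebras might be UFRs. As they point out, Nagata's reduction of the commutative theorem to dimension three is not available here.

### New results

**Theorem A.** *Every noetherian PI AS-regular algebra of dimension at most four is a UFR.*

There is no restriction on the field or on the degrees of the generators, and no classification is used.

For the next result, a *flat family* over a commutative noetherian domain $R$ is a graded $R$-algebra $\mathcal A=\bigoplus_{i\ge0}\mathcal A_i$ with $\mathcal A_0=R$ and every $\mathcal A_i$ finitely generated projective. Its *fibres* are the algebras $\mathcal A\otimes_R k(\mathfrak p)$ for $\mathfrak p\in\operatorname{Spec}R$.

**Theorem B.** *Suppose that one fibre of a flat family is a polynomial or skew polynomial ring, with any positive weights. Then every fibre that is noetherian, PI and AS-regular is a UFR.*

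*More generally, it suffices that one fibre have a regular normalizing sequence of homogeneous elements whose quotient is noetherian, PI and AS-regular of dimension at most four.*

For example, the $n$-dimensional Sklyanin algebras of a complex elliptic curve $E$ form a flat family parametrized by $\tau\in E$. They are noetherian and AS-regular, commutative at $\tau=0$, and PI at torsion points [TV]. Applying Theorem B over an affine open set containing $0$ and $\tau$ shows that **Sklyanin algebras at torsion points are UFRs in every dimension**.

**Theorem C.** *(i) Every noetherian AS-regular algebra of dimension three that is generated in degree one is a UFR.*

*(ii) For every $d\ge4$ there is a noetherian AS-regular $\mathbb C$-algebra of dimension $d$, generated in degree one, that is a domain but not a UFR.*

There is a parallel question for local rings. Ardakov and Brown [AB] asked whether every reflexive prime ideal of $\mathbb F_p[[G]]$ is principal when $G$ is a uniform pro-$p$ group. Special classes of groups were treated in, for example, [Ve] and [AWZ].

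**Theorem D.** *Let $\Lambda$ be a complete $\mathbb Z$-filtered ring whose associated graded ring is a commutative polynomial ring over a field in finitely many homogeneous variables. Then every reflexive two-sided ideal of $\Lambda$ is principal.*

*In particular, this holds for $\mathbb F_p[[G]]$ with $G$ uniform, and for $\mathbb Z_p[[G]]$ with $G$ a $p$-valued compact $p$-adic Lie group.*

We do not settle Question 1 for algebras of dimension at least five outside Theorem B. Nor do we settle Question 2 for non-PI algebras that are not generated in degree one.

### Method

The Hilbert series of a module defines a slope $\mu$ and a normalized discriminant $\delta$. A reflexive two-sided ideal has $\delta=0$. We prove that $\delta\le0$ for semistable modules, and that a reflexive module of rank one with $\delta=0$ is free.

Mumford deduced Kodaira vanishing on surfaces from Bogomolov's inequality (see [Re]). We apply his argument before the inequality is known, to a module maximizing $\delta-\eta\log(\text{rank})$. The logarithmic penalty ensures that a maximum exists, and it is small enough for vanishing still to follow. Serre duality and regularity then force the maximum to be zero.

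Theorem B uses a lifting argument modelled on Grothendieck's Lefschetz theory [SGA2].

## 2. Preliminaries

In §§2–5, modules over a connected graded algebra are finitely generated graded left modules unless stated otherwise. We write $M(n)_i=M_{n+i}$ and $M^*=\operatorname{Hom}_A(M,A)$.

### 2.1. Standard facts

Call a noetherian connected graded algebra *CM-regular* if it is Auslander regular and Cohen–Macaulay. Such an algebra is an AS-regular domain [Le] and a maximal order [St]. The following algebras are CM-regular:

- noetherian PI AS-regular algebras, which are moreover finite over their centres [SZ];
- three-dimensional noetherian AS-regular algebras generated in degree one [ATV2, Le];
- algebras $A$ with a regular homogeneous normal element $z$ of positive degree such that $A/zA$ is CM-regular [Le].

Let $A$ be CM-regular of dimension $d$, and put $\operatorname{codim}M=d-\operatorname{GKdim}M$. Then $\operatorname{Ext}^i_A(M,A)$ vanishes for $i<\operatorname{codim}M$ and always has codimension at least $i$. We use these standard consequences.

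**(F1)** If $M$ is torsion-free, then $M\subseteq M^{**}$ and $\operatorname{codim}(M^{**}/M)\ge2$.

**(F2)** A module $W$ is reflexive if and only if it is the kernel of a map of finitely generated free modules. In that case $\operatorname{Ext}^1_A(T,W)=0$ whenever $\operatorname{codim}T\ge2$, and
$$\operatorname{codim}\operatorname{Ext}^i_A(W,A)\ge i+2\qquad(i\ge1).$$

**(F3)** The left and right orders of a nonzero fractional two-sided ideal equal $A$. In particular, $\operatorname{Hom}_A(I,I)=A$ for a nonzero ideal $I$. An ideal is left reflexive if and only if it is right reflexive.

### 2.2. Numerical invariants

Write $h_M(t)$ for the Hilbert series of $M$. The minimal resolution of $k$ ends in $A(-\ell)$ for some $\ell$, and $h_A=1/p(t)$. The polynomial $p$ has degree $\ell$, constant term $1$, leading coefficient $\pm1$, and a zero of order $d$ at $t=1$.

A finite free resolution shows that $q_M:=h_M/h_A$ lies in $\mathbb Z[t^{\pm1}]$. Define integers $r(M),c(M),s(M)$ by
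$$q_M(e^{-x})=r(M)+c(M)x+\tfrac12s(M)x^2+O(x^3).$$
They are additive in exact sequences, and $r(M)$ is the rank. For $A(n)$ they are $1,n,n^2$.

The GK-dimension of a module is the order of the pole of its Hilbert series at $1$. Thus, for $T\ne0$,
$$q_T(e^{-x})=e_T\,x^{\operatorname{codim}T}+\text{higher terms},\qquad e_T>0.\tag{2.1}$$

When $r(M)>0$, put $\mu=c/r$ and $\delta=s/r-\mu^2$. Equivalently,
$$\log q_M(e^{-x})=\log r(M)+\mu(M)x+\tfrac12\delta(M)x^2+O(x^3).\tag{2.2}$$
So $\delta$ is invariant under shifts, and
$$q_M(e^{x})q_M(e^{-x})=r(M)^2\bigl(1+\delta(M)x^2\bigr)+O(x^3).\tag{2.3}$$
By (F1) and (2.1), replacing a torsion-free module by its double dual preserves $r$ and $c$ and does not decrease $\delta$.

A nonzero torsion-free module $M$ is *semistable* if $\mu(N)\le\mu(M)$ for all nonzero submodules $N$. Every torsion-free module has a Harder–Narasimhan filtration, whose factors are semistable with strictly decreasing slopes. The usual proof applies, because $c\ge0$ on torsion modules and the slopes of submodules of a free module are bounded above.

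**Definition.** A CM-regular algebra $A$ has **property (P)** if $\operatorname{Hom}_A(M,A)_{c(M)}\neq0$ for every torsion-free module $M$ of rank one with $\delta(M)\ge0$.

**Lemma 2.1.** *Let $M$ be torsion-free of rank one, and suppose that $\operatorname{Hom}_A(M,A)_{c(M)}\ne0$. Then $M^{**}\cong A(c(M))$. If also $\delta(M)\ge0$, then $\operatorname{Ext}^1_A(M,A)=0$.*

*Proof.* A nonzero degree-zero map $M\to A(c(M))$ is injective. Its cokernel $T$ satisfies
$$q_T(e^{-x})=-\tfrac12\delta(M)x^2+O(x^3).$$
Hence $\operatorname{codim}T\ge2$, which gives the first claim. If $\delta(M)\ge0$, then (2.1) forces $\operatorname{codim}T\ge3$. Therefore $\operatorname{Ext}^1_A(M,A)=0$, since it is a shift of $\operatorname{Ext}^2_A(T,A)$. ∎

**Lemma 2.2.** *Property (P) holds if $d\le2$. If $z$ is a regular homogeneous normal element of positive degree and $\bar A=A/zA$ is CM-regular with property (P), then $A$ has property (P).*

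*Proof.* For $d\le2$, reflexive modules are free, so (F1) gives the result.

For the second claim, let $M$ be torsion-free of rank one with $\delta(M)\ge0$. We may assume that $M$ is reflexive. Then $M$ lies in a free module with torsion-free quotient, so $\bar M=M/zM$ is torsion-free over $\bar A$. Also $h_{\bar M}/h_{\bar A}=q_M$.

We have $\operatorname{Ext}^i_A(M,\bar A)=\operatorname{Ext}^i_{\bar A}(\bar M,\bar A)$. Property (P) and Lemma 2.1 therefore give
$$\operatorname{Hom}_A(M,\bar A)_{c(M)}\ne0,\qquad \operatorname{Ext}^1_A(M,\bar A)=0.$$
The second equality shows that multiplication by $z$ is surjective on $\operatorname{Ext}^1_A(M,A)$. This module is bounded below, so it vanishes. Hence $\operatorname{Hom}_A(M,A)\to\operatorname{Hom}_A(M,\bar A)$ is onto. ∎

### 2.3. A criterion for unique factorization

For PI algebras, the next lemma is the reduction to graded ideals in [LW]. We also need it without the PI hypothesis.

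**Lemma 2.3.** *A CM-regular algebra $A$ is a UFR if both of the following hold.*

*(a) Every graded reflexive ideal is free as a left module.*

*(b) Every nonzero graded prime ideal contains a nonzero homogeneous normal element.*

*Condition (b) holds automatically if $A$ is PI.*

*Proof.* The last statement holds because a nonzero ideal of a prime PI ring meets the centre, and the centre of $A$ is graded.

By (a), a nonzero graded reflexive ideal has the form $Aw$ with $w$ homogeneous. Since $wA\subseteq Aw$ and the two have the same Hilbert series, $w$ is normal. Now let $P$ be a nonzero prime ideal.

*Case 1: $P$ contains a nonzero homogeneous element.* The largest graded ideal in $P$ is prime and nonzero. By (b), choose a nonzero homogeneous normal element $a\in P$ of least degree.

Let $J\supsetneq Aa$ be a graded ideal. Write $J^{**}=Aw$ and $a=vw$. Then $v$ is normal of positive degree, so $w\notin P$ by minimality. Hence $v\in P$, and minimality gives $\deg w=0$. Thus $J^*=A$.

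If $JJ'\subseteq Aa$, it follows that $J'a^{-1}\subseteq J^*=A$, so $J'\subseteq Aa$. Primeness of a graded ideal can be tested on graded ideals, so $Aa$ is prime.

*Case 2: $P$ contains no nonzero homogeneous element.* Let $Q$ be the graded quotient ring of $A$. Then $PQ$ is an ideal of $Q$ and $PQ\cap A=P$.

Choose $0\ne f\in PQ$ with the least difference between its top and bottom degrees. Normalize it so that its bottom component is $1$. Minimality gives $bfb^{-1}=f$ for every nonzero homogeneous $b\in Q$. So $f$ is central, and division with remainder gives $PQ=Qf$. Therefore
$$P=Jf,\qquad J=\{b\in Q: bf\in A\}.$$

For $b\in J$, let $U$, $B$ and $W$ be the spans of the homogeneous components of $f$, $b$ and $bf$. The elements of $U$ are central. The Dedekind–Mertens lemma, in its form for modules [No], gives $BU^{n+1}=WU^n$ for some $n$.

Since $W\subseteq A$, left multiplication by $BU$ preserves the fractional ideal $U^nA$. By (F3), $BU\subseteq A$. Thus $J=\bigcap_iAf_i^{-1}$, where the $f_i$ are the nonzero components of $f$. This is a nonzero graded reflexive ideal of $A$. So $J=Aw$ with $w$ normal, and $P=Awf$ is principal. ∎

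## 3. The Bogomolov inequality and Theorem A

In this section, $A$ is a noetherian PI AS-regular algebra of dimension $d$. Choose a central polynomial subring
$$C=k[z_1,\dots,z_d]$$
over which $A$ is finite, with all $z_i$ homogeneous of the same degree. Local cohomology over $A$ and over $C$ agree [AZ, §8]. Hence $A$ has depth $d$ over $C$ and is a free $C$-module. By (F2), reflexive $A$-modules are reflexive over $C$.

### 3.1. Reflexive ideals

**Lemma 3.1.** *If $I$ is a nonzero graded reflexive ideal, then $\delta(I)=0$.*

*Proof.* Localizing the codimension estimate in (F2) gives
$$\operatorname{pd}_{A_{\mathfrak p}}I_{\mathfrak p}\le\max(0,\operatorname{ht}\mathfrak p-2)\qquad(\mathfrak p\in\operatorname{Spec}C).\tag{3.1}$$
So for $i>0$, the finite $C$-module $\operatorname{Ext}^i_A(I,I)$ has codimension at least three. A finite free resolution of $I$ gives
$$q_I(t^{-1})q_I(t)h_A(t)=\sum_i(-1)^ih_{\operatorname{Ext}^i_A(I,I)}(t).$$
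Since $\operatorname{Hom}_A(I,I)=A$, we obtain $q_I(e^x)q_I(e^{-x})=1+O(x^3)$. Now apply (2.3). ∎

For the rest of the section, until the proof of Theorem A, assume that $d\ge3$.

### 3.2. A coarse bound

**Lemma 3.2.** *The function $\delta$ is bounded above on semistable $A$-modules.*

*Proof.* Write $\mu_C$ and $\delta_C$ for the invariants computed over $C$. Since $h_M/h_C=q_M\cdot h_A/h_C$, formula (2.2) gives
$$\mu_C(M)=\mu(M)+\mu_C(A),\qquad\delta_C(M)=\delta(M)+\delta_C(A).$$

We use the classical Bogomolov inequality: a slope-semistable sheaf on $\mathbb P^{d-1}$ satisfies $2r\,\mathrm{ch}_2\le c_1^2$. In positive characteristic this follows from [La, Theorem 3.2], because semistable sheaves on projective space are strongly semistable [MR].

It implies that $\delta_C(E)\le0$ for every semistable $C$-module $E$. Indeed, decompose $E$ by degree modulo $\deg z_1$. The nonzero summands are semistable of equal slope. After shifting and rescaling degrees, each defines a semistable sheaf on $\mathbb P^{d-1}$ with Chern character $q(e^{-x})$.

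Let $M$ be a semistable $A$-module. Let
$$0=M_0\subset M_1\subset\dots\subset M_n=M$$
be its Harder–Narasimhan filtration over $C$, with slopes $\nu_1>\dots>\nu_n$. Choose homogeneous $C$-module generators $a_j$ of $A$, all of degree at most $a$.

The $A$-submodule $AM_1$ is a $C$-module quotient of $\bigoplus_jM_1(-\deg a_j)$. Hence
$$\nu_1-a\le\mu_C(AM_1)\le\mu_C(M).$$
Next, $M'=\{v\in M:Av\subseteq M_{n-1}\}$ is a proper $A$-submodule, and $M/M'$ embeds in $\bigoplus_j(M/M_{n-1})(\deg a_j)$. Hence
$$\mu_C(M)\le\mu_C(M/M')\le\nu_n+a.$$
Thus $|\nu_i-\mu_C(M)|\le a$ for every $i$.

Let $w_i$ be the proportion of the $C$-rank of $M$ carried by $M_i/M_{i-1}$. Additivity gives
$$\delta_C(M)=\sum_iw_i\Bigl(\delta_C(M_i/M_{i-1})+(\nu_i-\mu_C(M))^2\Bigr)\le a^2.\qquad∎$$

### 3.3. Extremal modules satisfy a vanishing theorem

Fix $0<\eta<1/4$. For semistable $M$, put
$$\Psi(M)=\delta(M)-\eta\log r(M).$$
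We have $\Psi(A)=0$. By Lemma 3.2, the condition $\Psi(M)\ge0$ bounds both $r(M)$ and $\delta(M)$. Since $r^2\delta$ is an integer, $\Psi$ takes only finitely many nonnegative values. So it attains a maximum.

Call a semistable module *extremal* if it attains this maximum. Extremality is preserved by shifts, by twists by graded automorphisms, and by double duals. Since $d\ge3$, it is also preserved by truncation $V\mapsto V_{\ge n}$.

Let $X$ be the category of finitely generated graded $A$-modules modulo the finite-dimensional ones. By [AZ, §7],
$$\operatorname{Ext}^i_X(V,W)=\varinjlim_n\operatorname{Ext}^i_A(V_{\ge n},W)_0.$$

**Proposition 3.3.** *Let $V$ and $W$ be extremal modules of the same rank, with $W$ reflexive and $\mu(V)-\mu(W)\ge1$. Then*
$$\operatorname{Hom}_X(V,W)=\operatorname{Ext}^1_X(V,W)=0.$$

*Proof.* Truncations of $V$ satisfy the same hypotheses. So it suffices to show that $\operatorname{Hom}_A(V,W)_0$ and $\operatorname{Ext}^1_A(V,W)_0$ vanish. The first vanishes by semistability.

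Let $r$ be the common rank. Put $\delta=\delta(V)=\delta(W)$ and $m=\mu(V)-\mu(W)$. Consider a graded extension
$$0\to W\to E\to V\to0.$$
Let $E_1,\dots,E_n$ be the Harder–Narasimhan factors of $E$, and set
$$r_i=r(E_i),\qquad u_i=\mu(V)-\mu(E_i).$$
Semistability of $V$ and $W$ gives $0\le u_i\le m$. Additivity of $r$, $c$ and $s$ gives
$$\sum r_i=2r,\qquad\sum r_iu_i=rm,\qquad\sum r_i\bigl(\delta(E_i)+u_i^2\bigr)=2r\delta+rm^2.$$
By extremality, $\delta(E_i)-\delta\le\eta\log(r_i/r)$. Therefore
$$\sum_ir_iu_i(m-u_i)=\sum_ir_i\bigl(\delta(E_i)-\delta\bigr)\le\sum_ir_i\,\eta\log(r_i/r).\tag{3.2}$$

We compare the outer sums term by term. Put $\rho=r_i/r$, so that $0<\rho\le2$.

If $\rho\le1$, then $u_i(m-u_i)\ge0\ge\eta\log\rho$. Equality throughout requires $\rho=1$ and $u_i\in\{0,m\}$.

If $\rho>1$, use $\sum r_ju_j=\sum r_j(m-u_j)=rm$. It shows that both $u_i$ and $m-u_i$ are at most $m/\rho$. Hence
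$$u_i(m-u_i)\ge m^2\,\frac{\rho-1}{\rho^2}\ge\frac{\rho-1}{4}>\eta\log\rho.$$

So (3.2) forces equality in every term. Thus $n=2$, and the submodule $E_1\subseteq E$ has rank $r$ and slope $\mu(V)$.

Nonzero submodules of $W$ have slope less than $\mu(V)$, and those of $V$ have slope at most $\mu(V)$. It follows that $E_1\cap W=0$. So $E_1$ maps isomorphically onto a submodule $V'\subseteq V$ with the same $r$ and $c$. By (2.1), $\operatorname{codim}(V/V')\ge2$.

The extension splits over $V'$, so its class comes from $\operatorname{Ext}^1_A(V/V',W)$. This group is zero by (F2). ∎

### 3.4. The sharp inequality

Serre duality holds in $X$ [DV, Appendix]. For a graded automorphism $\nu$ of $A$,
$$\operatorname{Ext}^i_X(V,W)\cong\operatorname{Hom}_k\bigl(\operatorname{Ext}^{d-1-i}_X(W,V^\nu(-\ell)),k\bigr).\tag{3.3}$$

Let $\chi$ be the Euler form of $X$. Define an additive map $\lambda:\mathbb Z[t^{\pm1}]\to\mathbb Z$ by $\lambda(t^j)=\chi(A,A(-j))$. Free resolutions give
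$$\chi(V,W)=\lambda\bigl(q_V(t^{-1})q_W(t)\bigr).$$
The map $\lambda$ kills the ideal generated by $p=q_k$, because $k$ is zero in $X$. By [AZ, Theorem 8.1],
$$\lambda(1)=1,\qquad\lambda(t^j)=0\quad(0<j<\ell).$$

**Lemma 3.4.** *If $f\in\mathbb Z[t^{\pm1}]$ and $\lambda(t^jf)=0$ for $0<j<\ell$, then $f\equiv\lambda(f)\pmod{p(t)}$.*

*Proof.* Put $g=f-\lambda(f)$. Then $\lambda(t^jg)=0$ for $0\le j<\ell$. Write $g\equiv\sum_{i=0}^{\ell-1}g_it^{-i}\pmod p$. If $j$ were the largest index with $g_j\ne0$, we would have $\lambda(t^jg)=g_j\ne0$. ∎

**Theorem 3.5 (Bogomolov inequality).** *Let $A$ be a noetherian PI AS-regular algebra of dimension three or four. Then $\delta(M)\le0$ for every semistable module $M$. Moreover, $A$ has property (P).*

*Proof.* Choose a reflexive extremal module $V$, and let $0<j<\ell$. Proposition 3.3 gives
$$\operatorname{Ext}^i_X(V,V(-j))=0\qquad(i\le1).$$
Apply it also to the pair $V(-j)$, $V^\nu(-\ell)$. By (3.3), the same groups then vanish for $i\ge d-2$. Since $d\le4$, they vanish for every $i$.

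By Lemma 3.4, $q_V(t^{-1})q_V(t)$ is congruent to a constant modulo $p$. The polynomial $p$ vanishes to order at least three at $1$, so (2.3) gives $\delta(V)=0$.

The maximum of $\Psi$ is therefore zero. Thus $\delta(M)\le\eta\log r(M)$ for every semistable $M$. Letting $\eta\to0$ proves the inequality.

Now let $M$ be torsion-free of rank one with $\delta(M)\ge0$. Shift so that $c(M)=0$, and put $L=M^{**}$. Torsion-free modules of rank one are semistable, so $L$ and $A$ are both extremal. As above, Proposition 3.3 and (3.3) give
$$\operatorname{Ext}^i_X(A,L(-j))=0\qquad(\text{all }i,\ 0<j<\ell).$$
Lemma 3.4 gives $q_L\equiv\chi(A,L)\pmod p$. Evaluating at $t=1$ yields $\chi(A,L)=1$.

Proposition 3.3 for the pair $L$, $A(-\ell)$, together with (3.3), gives $\operatorname{Ext}^i_X(A,L)=0$ for $i\ge2$. Hence $\operatorname{Hom}_X(A,L)\ne0$. This space equals $L_0$ by (F2).

We obtain an injection $A\to L$ whose cokernel has codimension at least two. It splits by (F2). Since $L$ is torsion-free, $L\cong A$. The inclusion $M\subseteq L$ now proves (P). ∎

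**Proof of Theorem A.** The algebra has property (P), by Lemma 2.2 if $d\le2$ and by Theorem 3.5 otherwise. By Lemmas 3.1 and 2.1, every graded reflexive ideal is free. Apply Lemma 2.3. ∎

## 4. Arbitrary dimension: Theorem B

Let $A$ be noetherian, PI and AS-regular of dimension $d\ge4$, and let $C$ be as in §3. Let $I$ be a nonzero graded reflexive ideal. We show that, after a change in codimension four, the left module $I$ lifts along every deformation of $A$ over a complete discrete valuation ring. The deformation need not be PI.

### 4.1. Projectivity in codimension three

The depth argument below follows [LW]. An additional step is needed because $A_{\mathfrak p}$ may have several simple modules.

**Lemma 4.1.** *The module $I_{\mathfrak p}$ is projective over $A_{\mathfrak p}$ for every prime $\mathfrak p\subset C$ of height at most three.*

*Proof.* By (3.1), we may assume that $\operatorname{ht}\mathfrak p=3$, and then $\operatorname{pd}I_{\mathfrak p}\le1$. Since $I$ has a finite free resolution, its first syzygy becomes stably free over $A_{\mathfrak p}$. So there is an exact sequence
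$$0\to A_{\mathfrak p}^n\xrightarrow{\phi}A_{\mathfrak p}^{n+1}\to I_{\mathfrak p}\to0.$$
Applying $\operatorname{Hom}(-,I_{\mathfrak p})$ gives
$$0\to A_{\mathfrak p}\to I_{\mathfrak p}^{n+1}\to I_{\mathfrak p}^n\to T\to0,\qquad T=\operatorname{Ext}^1_A(I,I)_{\mathfrak p}.$$
Over $C_{\mathfrak p}$, the module $A_{\mathfrak p}$ has depth three and $I_{\mathfrak p}$ has depth at least two. By the depth lemma, $T$ has no nonzero submodule of finite length. But $T$ has finite length by (3.1), so $T=0$.

It follows that every map $\psi:A_{\mathfrak p}^n\to A_{\mathfrak p}^{n+1}$ has the form $\alpha\phi+\phi\beta$, for endomorphisms $\alpha$ and $\beta$.

Use bars for reduction modulo the Jacobson radical, so that $\bar A_{\mathfrak p}$ is semisimple. Every map $\ker\bar\phi\to\operatorname{coker}\bar\phi$ is induced by some $\bar\psi$, and is therefore zero. On the other hand, semisimplicity gives
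$$\operatorname{coker}\bar\phi\cong\ker\bar\phi\oplus\bar A_{\mathfrak p}.$$
So $\ker\bar\phi=0$. Hence $\bar\phi$ is split injective, and so is $\phi$. ∎

### 4.2. Lifting

**Proposition 4.2.** *Let $O$ be a complete discrete valuation ring with uniformizer $\pi$, and let $\mathcal A$ be a flat family over $O$ with $\mathcal A/\pi\mathcal A=A$. There is a finitely generated graded $\mathcal A$-module $M$, with every $M_i$ finite free over $O$, such that $M/\pi M$ is isomorphic to a submodule $J\subseteq I$ with $\operatorname{codim}(I/J)\ge4$.*

*Proof.* By Lemma 4.1, there is a homogeneous regular sequence $f_1,\dots,f_4$ in $C$ such that each $I_{f_i}$ is projective over $A_{f_i}$. Let $U=\bigcup_iD(f_i)\subseteq\operatorname{Spec}C$. All Čech complexes below refer to this cover.

*Step 1: cohomology on $U$.* Since $A$ is free and $I$ is reflexive over $C$,
$$H^2(U,A)=0,\qquad H^0(U,I)=I.$$

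Dualize a free $C$-resolution of $I^\vee=\operatorname{Hom}_C(I,C)$. On $U$, where $I$ is locally free over $C$, this gives a right resolution of $I$ by free modules. Since $H^0(U,C)=C$ and $H^1(U,C)=0$, we obtain
$$H:=H^1(U,I)\cong\operatorname{Ext}^1_C(I^\vee,C).$$
This is a finitely generated graded $C$-module of codimension at least four.

*Step 2: lifting on $U$.* For nonempty $\sigma\subseteq\{1,2,3,4\}$, consider the homogeneous elements of $\mathcal A/\pi^n\mathcal A$ whose images in $A$ are monomials in the $f_i$ with $i\in\sigma$. Each such element $a$ is regular. It is central modulo $\pi$, so $(\operatorname{ad}a)^n=0$. These elements therefore form an Ore set.

Let $A^{(n)}_\sigma$ be the localization. It is graded, is flat over $O/\pi^n$, and reduces to $A^{(n-1)}_\sigma$.

A *bundle of level $n$* consists of finitely generated graded projective $A^{(n)}_{\{i\}}$-modules, together with degree-zero gluing isomorphisms $\theta_{ij}$ over $A^{(n)}_{\{i,j\}}$ satisfying the cocycle condition. The ideal $I$ defines a bundle $P^{(1)}$ of level one.

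Suppose $P^{(n)}$ lifts $P^{(1)}$. Its projective modules lift to level $n+1$, because idempotents lift modulo nilpotent ideals. Its gluing isomorphisms lift by projectivity. For the chosen lifts, write
$$\theta_{ij}\theta_{jl}\theta_{il}^{-1}=1+\pi^n\gamma_{ijl}.$$
Then $\gamma$ is a degree-zero Čech 2-cocycle with values in $\operatorname{Hom}_A(I,I)=A$. It is a coboundary by Step 1. We can therefore correct the $\theta_{ij}$ to obtain a bundle $P^{(n+1)}$ lifting $P^{(n)}$.

*Step 3: global sections.* Fix a degree $i$. Let $K_i^\bullet$ be the inverse limit of the degree-$i$ parts of the Čech complexes of the $P^{(n)}$. Its terms are $\pi$-adically complete and $\pi$-torsion-free. Its reduction modulo $\pi$ is the degree-$i$ Čech complex of $I$. Hence we have
$$0\to H^0(K_i)/\pi\to I_i\to H^1(K_i)[\pi]\to0,\qquad H^1(K_i)/\pi\hookrightarrow H_i,\tag{4.1}$$
where $[\pi]$ denotes the kernel of multiplication by $\pi$.

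For $j=0,1$, the $O$-module $H^j(K_i)$ is finitely generated. To see this, choose finitely many cocycles $\xi_a$ spanning $H^j(K_i)/\pi$. The module $Z^j$ of cocycles satisfies
$$Z^j=\sum_aO\xi_a+dK_i^{j-1}+\pi Z^j.$$
Iterating and using completeness removes the last summand.

For a finitely generated $O$-module $N$, we have $\dim N[\pi]\le\dim N/\pi N$. Put
$$M=\bigoplus_iH^0(K_i),\qquad J=M/\pi M\subseteq I.$$
Then $M$ is a graded $\mathcal A$-module with finite free components, and (4.1) gives
$$\dim(I/J)_i\le\dim H_i\qquad\text{for all }i.$$
So $\operatorname{codim}(I/J)\ge4$. Finally, lifts of generators of $J$ generate $M$, by Nakayama's lemma in each degree. ∎

### 4.3. Proof of Theorem B

Let $B$ be the fibre in the hypothesis, at a prime $\mathfrak q\subset R$. The variables of a skew polynomial ring form a regular normalizing sequence with quotient the ground field, so it suffices to treat the general hypothesis. That hypothesis is preserved by field extensions. By Theorem 3.5 and Lemma 2.2, every field extension of $B$ is CM-regular and has property (P).

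Let $A$ be a noetherian PI AS-regular fibre, at a prime $\mathfrak p$. By Theorem A, we may assume that its dimension exceeds four. Let $I\subseteq A$ be a nonzero graded reflexive ideal, and put $c=c(I)$. By Lemmas 2.1 and 2.3, it suffices to prove that
$$\operatorname{Hom}_A(I,A)_c\ne0.\tag{4.2}$$
This can be checked after a field extension.

*Step 1: move to the generic fibre.* Choose an embedding of $R$ in a complete discrete valuation ring $O$ whose maximal ideal contracts to $\mathfrak p$. Extend the ground field of $A$ to the residue field of $O$, and put $K=\operatorname{Frac}O$. Apply Proposition 4.2 to $\mathcal A_O=\mathcal A\otimes_RO$ to obtain $M$ and $J$. By Lemma 3.1,
$$r(J)=1,\qquad c(J)=c,\qquad\delta(J)=0.$$

Reduction modulo $\pi$ shows that $\mathcal A_K$ is a domain and that $M_K$ is torsion-free. Their Hilbert series are $h_A$ and $h_J$. Comparing these series as $t\to1^-$ shows that $M_K$ contains no graded free module of rank two, and neither does $\mathcal A_K$ on either side.

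Thus the nonzero homogeneous elements of $\mathcal A_K$ form an Ore set, and $M_K$ has rank one. Clearing denominators gives an embedding $M_K\subseteq\mathcal A_K(n)$ for some $n$.

*Step 2: specialize to $B$.* Choose a valuation ring $V$ of $K$ dominating $R_{\mathfrak q}$, and put
$$N=M_K\cap\mathcal A_V(n).$$
In each degree, $\mathcal A_V(n)/N$ is a finitely generated torsion-free $V$-module, hence free. So each $N_i$ is a finite free direct summand of $\mathcal A_V(n)_i$.

Reducing modulo the maximal ideal of $V$ gives $\bar N\subseteq B'(n)$, where $B'$ is a field extension of $B$. We have $h_{\bar N}=h_J$ and $h_{B'}=h_A$. Property (P) and Lemma 2.1 give
$$\operatorname{Hom}_{B'}(\bar N,B')_c\ne0,\qquad\operatorname{Ext}^1_{B'}(\bar N,B')=0.$$

*Step 3: return to $A$.* By degreewise flatness and Nakayama's lemma, a finite free resolution of $\bar N$ lifts to a finite free resolution $F_\bullet$ of $N$. The complex $\operatorname{Hom}(F_\bullet,\mathcal A_V)_c$ consists of finite free $V$-modules. Write it as
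$$D^0\xrightarrow{d^0}D^1\xrightarrow{d^1}D^2\to\cdots.$$
Its reduction is exact at $D^1$, so
$$\operatorname{rk}\bar d^0+\operatorname{rk}\bar d^1=\operatorname{rk}D^1\ge\operatorname{rk}d^0+\operatorname{rk}d^1.$$
Ranks cannot increase under reduction. Hence $\operatorname{rk}d^0=\operatorname{rk}\bar d^0$, and $d^0$ has nonzero kernel. This gives a nonzero degree-zero map $M_K\to\mathcal A_K(c)$.

Scale this map so that it sends $M$ into $\mathcal A_O(c)$ but not into $\pi\mathcal A_O(c)$. Its reduction is a nonzero map $J\to A(c)$. That map extends to $I$, because $\operatorname{Ext}^1_A(I/J,A)=0$. This proves (4.2). ∎

## 5. Without a polynomial identity: Theorem C

### 5.1. Dimension three

**Lemma 5.1.** *In a CM-regular algebra of dimension three, every graded reflexive ideal is free as a left module.*

*Proof.* Let $I\ne0$ be such an ideal, with free resolution $0\to F_1\to F_0\to I\to0$. By (F2), the module
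$$T=\operatorname{Ext}^1_A(I,I)=\operatorname{Ext}^1_A(I,A)\otimes_AI$$
is finite-dimensional. There is an exact sequence of right modules
$$0\to A\to\operatorname{Hom}_A(F_0,I)\to\operatorname{Hom}_A(F_1,I)\to T\to0.$$

The middle terms are sums of shifts of the reflexive right module $I$, so $\operatorname{Ext}^i(k,-)$ vanishes on them for $i\le1$. Also $\operatorname{Ext}^2(k,A)=0$. Hence $\operatorname{Hom}(k,T)=0$, and so $T=0$.

Graded Nakayama now gives $\operatorname{Ext}^1_A(I,A)=0$. Thus $I$ is free. ∎

**Proof of Theorem C(i).** It remains to check condition (b) of Lemma 2.3.

First let $k$ be algebraically closed. We use the following consequence of [ATV1, ATV2]:

> There is a nonzero homogeneous normal element $g$, of some degree $e>0$, such that the degree-zero part of $\Gamma=A[g^{-1}]$ is either simple or Azumaya over its centre.

For elliptic algebras this is [ATV2, Theorem I and §7]. A linear algebra is a twisted homogeneous coordinate ring of $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. In that case take $g\in A_2$ with divisor invariant under the twisting automorphism. It exists because this automorphism acts on $\mathbb P(A_2)$, and then $\Gamma_0$ is commutative.

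Let $P$ be a nonzero graded ideal of $A$. Since $A$ is generated in degree one, $\Gamma$ is strongly graded. So $(P\Gamma)_0\ne0$, and in both the simple and Azumaya cases
$$N=P\Gamma\cap Z(\Gamma_0)\ne0.$$

The strong grading defines an automorphism $\tau$ of $Z(\Gamma_0)$ by $az=\tau(z)a$ for $a\in\Gamma_1$. Explicitly, if $\sum a_ib_i=1$ with $a_i\in\Gamma_1$ and $b_i\in\Gamma_{-1}$, then $\tau(z)=\sum a_izb_i$. Thus $\tau$ preserves $N$.

The map $\tau^e$ is conjugation by $g$, which preserves each finite-dimensional space $A_{ne}g^{-n}$. So $\tau$ is locally finite and has an eigenvector $0\ne z\in N$, with eigenvalue $\kappa\ne0$. Then $az=\kappa^{\deg a}za$ for all homogeneous $a\in A$. For large $n$, the element $zg^n$ lies in $P$ and is normal in $A$.

Now let $k$ be arbitrary. By the case just proved, there is a finite extension $k'/k$ such that $P\otimes k'$ contains a nonzero homogeneous normal element $a$ of $A'=A\otimes k'$. Put $I=A\cap A'a$, a graded ideal contained in $P$.

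It is nonzero, because $A/I$ embeds in $A'/A'a$, which has GK-dimension at most two. It is reflexive, being isomorphic to the kernel of the map $A\oplus A'a\to A'$ of finite free $A$-modules. By Lemma 5.1, it is generated by a homogeneous normal element. ∎

### 5.2. Counterexamples in higher dimension

**Proof of Theorem C(ii).** Let $S=\mathbb C[x,y,z]$, and let
$$D=z^2\partial_x+x^2\partial_y+y^2\partial_z.$$
Jouanolou [Jou] proved that every nonzero $f\in S$ with $D(f)\in Sf$ is constant.

Let $A=S[w;D]$ be the Ore extension with $wf-fw=D(f)$, and give all four generators degree one. As a graded Ore extension of $S$, it is a noetherian AS-regular domain of dimension four.

Suppose $a=\sum_{i=0}^na_iw^i$ is normal, with $a_i\in S$ and $a_n\ne0$. The element
$$wa-aw=\sum_iD(a_i)w^i$$
lies in $Aa$. Comparing $w$-degrees shows that it equals $ba$ with $b\in S$. Hence $D(a_n)=ba_n$, so $a_n$ is constant.

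The element $ax-xa\in Aa$ has $w$-degree less than $n$, so it is zero. If $n>0$, its coefficient of $w^{n-1}$ is $na_nz^2\ne0$, a contradiction. Thus every normal element of $A$ is a scalar. The prime ideal $A_{>0}$ therefore contains no nonzero principal ideal.

For $d>4$, take $A[y_1,\dots,y_{d-4}]$ with central variables of degree one. The leading coefficient of a normal element, for a monomial order on the $y_i$, is normal in $A$. So the prime ideal $A_{>0}[y_1,\dots,y_{d-4}]$ contains no nonzero normal element. ∎

## 6. Iwasawa algebras: Theorem D

Let $S=\operatorname{gr}\Lambda$. Filtrations are exhaustive and separated. We use the standard theory of good filtrations over a complete filtered ring with noetherian graded ring [LvO]:

- The ring $\Lambda$ is a noetherian domain. Graded free resolutions of $\operatorname{gr}N$ lift to filtered free resolutions of $N$.
- For a finitely generated left or right module $N$, the set $\operatorname{Supp}N:=\operatorname{Supp}_S\operatorname{gr}N$ is independent of the good filtration. The support of an extension is the union of the supports.
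- A bounded complex $K$ of modules with good filtrations has a spectral sequence of graded $S$-modules. It starts at $H(\operatorname{gr}K)$ and reaches $\operatorname{gr}H(K)$ after finitely many steps.

In particular, $\operatorname{gr}\operatorname{Ext}^i_\Lambda(N,\Lambda)$ is a subquotient of $\operatorname{Ext}^i_S(\operatorname{gr}N,S)$. Its support therefore has codimension at least $i$.

**Proof of Theorem D.** Let $I\ne0$ be a reflexive two-sided ideal with the induced filtration. Let $F_\bullet$ be a finite filtered free resolution of the left module $I$ lifting one of $\operatorname{gr}I$. Since $S$ is factorial, $\operatorname{gr}I=fJ$, where $f$ is homogeneous and the ideal $J$ lies in no prime of height one.

*Step 1: the right module $\operatorname{Ext}^1_\Lambda(I,I)$ has support of codimension at least three.*

Since $I$ is a second syzygy, $\operatorname{Ext}^i_\Lambda(I,\Lambda)$ has support of codimension at least three for $i\ge1$.

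For a finitely generated right module $N$, tensor a filtered free resolution of $N$ with $I$. This shows that the right $S$-module $\operatorname{gr}\operatorname{Tor}_j^\Lambda(N,I)$ is a subquotient of $\operatorname{Tor}_j^S(\operatorname{gr}N,\operatorname{gr}I)$. The left and right actions of $S$ on $\operatorname{gr}I$ agree. Hence
$$\operatorname{Supp}\operatorname{Tor}_j^\Lambda(N,I)\subseteq\operatorname{Supp}N.$$
The claim now follows from the spectral sequence
$$\operatorname{Tor}_j^\Lambda\bigl(\operatorname{Ext}^i_\Lambda(I,\Lambda),I\bigr)\Longrightarrow\operatorname{Ext}^{i-j}_\Lambda(I,I).$$

*Step 2: $J$ lies in no prime of height two.*

Suppose that $J\subseteq\mathfrak q$ with $\operatorname{ht}\mathfrak q=2$. Then $J_{\mathfrak q}$ has projective dimension exactly one. Therefore
$$\operatorname{Ext}^1_S(J,J)_{\mathfrak q}\ne0,\qquad\operatorname{Ext}^2_S(J,J)_{\mathfrak q}=0.$$

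The spectral sequence of the filtered complex $\operatorname{Hom}_\Lambda(F_\bullet,I)$ starts at $\operatorname{Ext}^\bullet_S(J,J)$. Its term in cohomological degree zero is $S\cdot\mathrm{id}$. The identity lifts to $I$, so all differentials leaving degree zero vanish. After localizing at $\mathfrak q$, all differentials leaving degree one vanish as well.

Thus $\mathfrak q\in\operatorname{Supp}\operatorname{Ext}^1_\Lambda(I,I)$, contradicting Step 1.

*Step 3: $I$ is principal.*

By Step 2,
$$\operatorname{Ext}^1_S(J,S)=\operatorname{Ext}^2_S(S/J,S)=0.$$
So in the spectral sequence of $\operatorname{Hom}_\Lambda(F_\bullet,\Lambda)$, the map $f^{-1}:\operatorname{gr}I\to S$ survives. It lifts to a map $\phi:I\to\Lambda$ that is filtered up to a shift.

Since $\operatorname{gr}\phi$ is injective, $\phi$ is injective and its cokernel $N$ has $\operatorname{gr}N=S/J$. Hence $\operatorname{Ext}^i_\Lambda(N,\Lambda)=0$ for $i\le1$. So $\phi^*$ is an isomorphism, and reflexivity gives $I\cong\Lambda$.

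Write $I=\Lambda a$. The right ideals $a\Lambda\subseteq I$ both have associated graded ideal $S\operatorname{gr}(a)$. By completeness they are equal, so $a$ is normal.

Finally, $\mathbb F_p[[G]]$ has a filtration of the required kind when $G$ is uniform [DDMS, Theorem 7.24]. So does $\mathbb Z_p[[G]]$ when $G$ is $p$-valued [CSS]. ∎
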